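\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The structure of perfect norms: complete sets, constant width, and generating corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A norm is perfect if all its diametrically complete sets have constant width. We characterize the perfect norms in every finite dimension, with no regularity assumption on the unit ball. A norm is perfect if and only if its unit ball is assembled from finitely many generating sets, joined along belts of parallel segments of length at least one. In particular, Maehara's sufficient condition is necessary whenever the unit ball has no summand that is a segment of length one. We also show that one explicit formula completes every set in every perfect space.
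\end{abstract}

\maketitle

\section{Introduction}

Let $\M^n=(\R^n,\|\cdot\|)$, $n\ge2$, be a Minkowski space with unit ball $\B$. A bounded set is \emph{complete} if adding any point increases its diameter. A convex body $K$ of diameter one has \emph{constant width} if $K-K=\B$. The space is \emph{perfect} if every complete set has constant width. Euclidean spaces and all planes are perfect, but Eggleston \cite{Eg} showed that some three-dimensional spaces are not. Which spaces are perfect is known as Eggleston's problem (see \cite{MS,NV}). Brandenberg and Gonz\'alez Merino single it out in \cite{BG}, where they express the largest Minkowski asymmetry of a complete body by the Jung constant.

The classical sufficient condition is the following. A closed convex set $A$ is a \emph{summand} of $M$ if $M$ is the closure of $A+A'$ for some closed convex $A'$. The set $M$, bounded or not, is \emph{generating} if every nonempty intersection of its translates is a summand of it (see \cite{BP}, and \cite{MSS} for polytopes). By the work of Maehara \cite{Ma} and Sallee \cite{Sa}, a space with a generating unit ball is perfect.

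In the other direction, conditions on the intersections $\B\cap(x+\B)$ in perfect spaces were studied by Karas\"ev \cite{Ka} and by Moreno and Schneider \cite{MS}. Combinatorial restrictions on perfect polytopes are given in \cite{BGJM,Eg}.

We show that the generating property, imposed piece by piece, is both necessary and sufficient. Call a unit vector $v$ a \emph{wall vector} if $\|x-x'\|\ge1$ whenever $\B$ has outer normals $u$ at $x$ and $u'$ at $x'$ with
\[
\ip uv>0>\ip{u'}v .
\]
For such $v$ the segment $[0,v]$ is a summand of $\B$, and there are only finitely many of them (Lemma \ref{finite}). Given a set $V$ of wall vectors, the hyperplanes $v^\perp$, $v\in V$, cut $\R^n$ into closed cones $\Gamma$, the \emph{chambers}. The \emph{corner} $\B_\Gamma$ is the intersection of the supporting halfspaces of $\B$ with outer normal in $\Gamma$. If $V$ is empty, the only corner is $\B$. For a cube and its axes, the corners are orthants.

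\begin{thm}\label{main}
For any Minkowski space $\M^n$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\M^n$ is perfect.
\item The corners determined by the set of all wall vectors are generating.
\item The corners determined by some set of wall vectors are generating.
\end{enumerate}
\end{thm}

Thus Eggleston's problem is reduced completely to the generating property, which involves neither diameters nor completions. We do not classify the generating sets themselves. Example \ref{ex} shows that the theorem covers more than direct sums of generating bodies and polytopes.

The main step towards necessity is a rigidity statement: one long edge forces a whole belt of parallel segments around $\B$.

\begin{thm}\label{edge}
Let $\M^n$ be perfect and $\|v\|=1$. Then $v$ is a wall vector if and only if $[0,v]$ is a summand of $\B$. This is the case whenever $\B$ has an exposed edge parallel to $v$ of length greater than one.
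\end{thm}

The two theorems give a converse of the theorem of Maehara and Sallee.

\begin{cor}
If no segment of length one is a summand of $\B$, then $\M^n$ is perfect if and only if $\B$ is generating.
\end{cor}

We now fix the notation. The diameter of a set $X$ is $D(X)$. A \emph{completion} of $X$ is a complete superset of the same diameter, and one always exists. For a closed convex set $M$ we write $h(M,u)$ for the support function, $F(M,u)$ for the face exposed by $u$, and $N(M,x)$ for the normal cone at $x$. For $M=\B$ we abbreviate these to $h(u)$, $F(u)$ and $N(x)$. We put
\[
M\ominus S=\{x:x+S\subset M\}=\bigcap_{s\in S}(M-s).
\]
A complete set $K$ of diameter one satisfies $\B\ominus K=-K$. With $\Gamma^\circ$ the polar cone, $\B_\Gamma=\B+\Gamma^\circ$.

Three standard facts will be used repeatedly (see \cite{Ro,Sch}).
\begin{itemize}
\item If finitely many convex sets have a common interior point, each normal cone of their intersection is the sum of their normal cones.
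\item For compact $M$, limits of points of $F(M,u+\delta u')$ as $\delta\downarrow0$ maximize $\ip{u'}\cdot$ on $F(M,u)$.
\item Every extreme point of a convex body is a limit of exposed points.
\end{itemize}

For generating unit balls, Maehara's construction yields an explicit completion (see also \cite{Po}). Written in terms of support functions, it turns out to work in every perfect space.

\begin{thm}\label{formula}
Let $\M^n$ be perfect, $D(S)=1$, and $E=\bigcap_{x\in S}(x+\B)$. Then
\[
k(u)=\tfrac12\bigl(h(u)+h(E,u)-h(E,-u)\bigr)
\]
is the support function of a body of constant width one containing $S$.
\end{thm}

Section \ref{s2} proves sufficiency in Theorem \ref{main}, by applying Maehara's argument to each corner. Sections \ref{s3} and \ref{s4} prove necessity. Section \ref{s5} contains the proof of Theorem \ref{formula} and the example.

\section{Walls and corners}\label{s2}

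In this section the norm is arbitrary, $\Gamma$ is a chamber for some set of wall vectors, and $M=\B_\Gamma$.

\begin{lem}\label{finite}
If $v$ is a wall vector, then every chord of $\B$ parallel to $v$ has length at least one, so $[0,v]$ is a summand of $\B$. There are only finitely many wall vectors.
\end{lem}

\begin{proof}
For chords through the interior the first claim is immediate from the definition, and the others are handled by compactness. Hence $\B=(\B\cap(\B-v))+[0,v]$.

Let $v_1,\dots,v_k$ be pairwise nonparallel wall vectors. The distributional Hessian of $h$ dominates those of the functions $\frac12|\ip\cdot{v_j}|$, which are mutually singular. So $h-\frac12\sum_j|\ip\cdot{v_j}|$ is convex and even, hence nonnegative. Integration over a sphere bounds $k$.
\end{proof}

\begin{lem}\label{agree}
If $D(S)\le1$, then $h(\B\ominus S,u)=h(M\ominus S,u)$ for all $u\in\Gamma$.
\end{lem}

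\begin{proof}
Only $\ge$ needs proof. By continuity along segments we may assume $u\in\inte\Gamma$.

First let $S$ be finite with $D(S)<1$. Take $a\in F(\B\ominus S,u)$ and write $u=\sum_s u_s$ with $u_s\in N(a+s)$. The points $a+s$ have mutual distances less than one. So for each wall vector $v$, no two of the numbers $\ip{u_s}v$ have opposite signs. It follows that every $u_s$ lies in $\Gamma$, and therefore $\ip ux\le\ip ua$ on $M\ominus S$.

In general, apply this to $\theta S_0$, where $S_0\subset S$ is finite and $0<\theta<1$. Use $\theta(M\ominus S)\subset M\ominus\theta S_0$ and pass to the limit by compactness of $\B$.
\end{proof}

\begin{lem}\label{criterion}
Suppose that $h-h(M\ominus S,\cdot)$ is convex on $\inte\Gamma$ for every finite $S$ such that $M\ominus S$ has interior points. Then $M$ is generating.
\end{lem}

\begin{proof}
Let $A=M\ominus S$ be any nonempty intersection of translates, with $0\in A$, say. For finite $S_0\subset S$ and $0<\theta<1$, the set $M\ominus\theta S_0$ contains $\theta A+(1-\theta)\B$. For $u\in\inte\Gamma$ the sets $\{x\in M:\ip ux\ge c\}$ are compact. Letting $\theta\uparrow1$ and then enlarging $S_0$, we find that $h-h(A,\cdot)$ is convex on $\inte\Gamma$.

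The support functions of $A$ and $M$ are finite exactly on the polyhedral cone $\Gamma$, and are therefore continuous there \cite[Theorem 10.2]{Ro}. Their difference, extended by $+\infty$ outside $\Gamma$, is the support function of the required set $A'$.
\end{proof}

\begin{prop}\label{suff}
If all corners determined by some set of wall vectors are generating, then $\M^n$ is perfect.
\end{prop}

\begin{proof}
Let $K$ be complete with $D(K)=1$, and let $u\in\Gamma$. The set $A=M\ominus(-K)$ contains $K$, and $M$ is the closure of some $A+A'$. Thus $A'\subset M\ominus K$, and Lemma \ref{agree} gives
\[
h(u)=h(A,u)+h(A',u)\le h(\B\ominus(-K),u)+h(\B\ominus K,u)=h(K-K,u).
\]
The chambers cover $\R^n$, so $K-K=\B$.
\end{proof}

\section{Long edges and segment summands}\label{s3}

In this section and the next, $\M^n$ is perfect. For $X\subset\bd\B$ let $C(X)$ be the convex cone generated by the cones $N(x)$, $x\in X$. Completing a suitably chosen configuration is the usual way to exploit perfectness (cf.\ \cite{BGJM,Eg,Ka,MS}). We use it in the following form.

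\begin{lem}\label{fit}
Let $\emptyset\ne X\subset\bd\B$ and $0\in Z$, with $D(X),D(Z)\le1$ and $X+Z\subset\B$. Then $X\cup(-Z)$ has diameter one. Each of its completions $K$ satisfies $K+Z\subset\B$, and
\[
0\in F(K,-u),\qquad F(K,u)\subset F(u)\qquad\text{for all }u\in C(X).
\]
\end{lem}

\begin{proof}
The first two claims are clear. For $x\in X$ and $u\in N(x)$, the inclusion $K\subset x+\B$ gives $h(K,-u)\le0$. By subadditivity and $0\in K$, we get $h(K,-u)=0$ on $C(X)$. Constant width then gives $h(K,u)=h(u)$, and $K\subset\B$.
\end{proof}

Fix a unit vector $v$ and $u_0\in N(v)$ with $\ip{u_0}v=1$. Write $x=y+sv=(y,s)$, where $y=\pi x\in u_0^\perp$. We call $s=\hgt x$ the \emph{height} of $x$ and the direction $v$ \emph{vertical}. Note that $|\hgt x|\le\|x\|$. With $P=\pi\B$ we have
\[
\B=\{(y,s):y\in P,\ -1+g(-y)\le s\le1-g(y)\},
\]
where $g\ge0$ is convex and lower semicontinuous, and $g(0)=0$. The vertical chord over $y$ has length $2-\kappa(y)$, where
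\[
\kappa(y)=g(y)+g(-y).
\]
So $[0,v]$ is a summand of $\B$ if and only if $\kappa\le1$ on $P$. Changing the signs of $v$ and $u_0$ exchanges $g(y)$ and $g(-y)$, so every statement about $g$ has a mirror version.

\begin{lem}\label{compare}
Let $p$ be an exposed point of $P$ with $\kappa(p)\le1$. Let $y,p-y\in\inte P$ satisfy
\begin{equation}\label{close}
g(y)+g(p-y)<1+g(p),\qquad g(p)-g(y)+g(y-p)<1 .
\end{equation}
If $y+t\in P$, $p+t\in\inte P$, and $z=(t,g(y)-g(y+t))\in\B$, then
\[
g(p+t)-g(p)\le g(y+t)-g(y).
\]
\end{lem}

\begin{proof}
Put $b=(p,1-g(p))$ and $b'=(y,1-g(y))$. Let $u\perp v$ expose $p$, so that $F(u)$ is a vertical edge with upper end $b$. Choose $u'\in N(b')$ with $\ip{u'}v>0$. By \eqref{close}, $\|b-\eps v-b'\|\le1$ for all small $\eps>0$.

The numbers $s\in[0,1]$ for which $b+sz$ is not above the graph of $1-g$ form an interval $[0,\sigma]$. We must show that $\sigma=1$. Suppose $\sigma<1$ and fix a small $\eps>0$. We claim that $b-\eps v+sz\in\B$ for some $s\in(\sigma,1]$. If $\sigma>0$, this holds because $b+\sigma z-\eps v\in\inte\B$. If $\sigma=0$, it holds because $\B$ contains the triangle spanned by $F(u)$ and a point over $p+t$.

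Apply Lemma \ref{fit} with $X=\{b-\eps v,b'\}$ and $Z=\{0,sz\}$. The completion $K$ meets $F(u+\delta u')$ for all $\delta>0$, and hence contains $b$. Thus $b+sz\in\B$, contradicting $s>\sigma$.
\end{proof}

For $p$ as above define the open convex sets
\[
\Omega=\inte(P\cap(p+P)),\qquad \Omega_1=\{y\in\Omega:\kappa(y)<1,\ \kappa(p-y)<1\}.
\]
Both contain $p/2$ and are invariant under $y\mapsto p-y$.

\begin{lem}\label{super}
Let $p$ be an exposed point of $P$ with $\kappa(p)\le1$. For all $y$ in the closure of $\Omega_1$,
\begin{equation}\label{sup}
g(y)+g(p-y)\le g(p),\qquad g(-y)+g(y-p)\le g(-p).
\end{equation}
If $\kappa(p)<1$, then $\Omega_1=\Omega$. If $\Omega_1=\Omega$, then $\kappa\le1$ on $P$.
\end{lem}

\begin{proof}
The set of $y\in\Omega_1$ satisfying \eqref{sup} is relatively closed and contains $p/2$. We show that it is open. A strict inequality persists nearby. If the first inequality is an equality at $y$, then
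\[
g(p)-g(y)+g(y-p)=\kappa(p-y)<1,
\]
so \eqref{close} holds for all $y'$ near $y$. Take $t=-y'$ in Lemma \ref{compare}. This is allowed, since $\kappa(y')<1$ gives $(-y',g(y'))\in\B$. The result is the first inequality at $y'$. The second inequality is the mirror version. Hence \eqref{sup} holds on $\Omega_1$, and on its closure by lower semicontinuity.

Adding the two inequalities gives
\begin{equation}\label{ksup}
\kappa(y)+\kappa(p-y)\le\kappa(p).
\end{equation}
If $\kappa(p)<1$, it follows that $\Omega_1$ is closed in $\Omega$, so $\Omega_1=\Omega$.

Now assume $\Omega_1=\Omega$. Put $b=(p,1-g(p))$ and $A=\B\cap(b+\B)$. The chord of $b+\B$ over $y\in\Omega$ covers the heights
\[
[\,g(p-y)-g(p),\ 2-g(p)-g(y-p)\,].
\]
By \eqref{sup} this interval contains $[-g(y),1-g(y)]$, and so does the corresponding interval for $\B$. By compactness, all vertical chords of $A$ have length at least one.

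For $0\ne m\perp v$, the face $F(A,m)$ therefore contains a segment $[a-v,a]$, and $m\in N(a)+N(a-b)$. Lemma \ref{fit} with $X=\{a,a-b\}\cap\bd\B$ and $Z=\{0,-v\}$ shows that $F(m)$ contains a vertical unit segment. So the closed convex set $\{\kappa\le1\}$ meets every supporting hyperplane of $P$, and equals $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
By Lemmas \ref{finite} and \ref{super}, it remains to show that $v$ is a wall vector if $\kappa\le1$ on $P$. In that case $\kappa<1$ on $\inte P$, so $\Omega_1=\Omega$ for every exposed point. By \eqref{sup},
\begin{equation}\label{two}
g(y)+g(-y')\le1\qquad\text{for }y,y'\in P\cap(p+P)
\end{equation}
whenever $p$ is exposed. The same follows for extreme $p$: approximate $p$ by exposed points if $y,y'$ are interior, and then use lower semicontinuity.

Suppose that $\|x-x'\|<1$, $u\in N(x)$, $u'\in N(x')$, and $\ip uv=1=-\ip{u'}v$. Let $K$ be a completion of $\{0,x,x'\}$. By Lemma \ref{fit}, both $\ip u\cdot$ and $\ip{u'}\cdot$ are nonnegative on $K$. Since $K$ has interior points, $m=u+u'$ is a nonzero vector of $v^\perp$.

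Choose an extreme point $p$ of $P$ in $\pi F(m)$. As $\B=K-K$, we have $p=\pi(c-c')$ with $c\in K$ and $c'\in F(K,-m)$. Then $\ip m{c'}=0$, and hence $\ip u{c'}=\ip{u'}{c'}=0$. So $x-c'\in F(u)$ and $x'-c'\in F(u')$, which means
\[
x-c'=(y,1-g(y)),\qquad x'-c'=(y',-1+g(-y')).
\]
Moreover $p-y=\pi(c-x)\in P$, and likewise $p-y'\in P$. Now \eqref{two} gives $\hgt(x-x')\ge1$, a contradiction.
\end{proof}

Edges of length exactly one are not covered by Theorem \ref{edge}. The next lemma describes them.

\begin{lem}\label{border}
Suppose that $v$ is not a wall vector, and put $P_0=\{\kappa=0\}$. Let $p$ be an exposed point of $P$ with $\kappa(p)\le1$.
\begin{enumerate}[a)]
\item If $P_0$ has empty interior in $u_0^\perp$, there is $m\perp v$ such that $\ip my\le\ip mp<h(m)$ whenever $\kappa(y)\le1$.
\item Otherwise choose $0<\rho<1/2$ with $2\rho P\subset P_0$. Then $g>1$ somewhere on $P$, and $\{g(p),g(-p)\}=\{0,1\}$. If $g(-p)=0$, then $g(-y)=0$ for all $y\in P\cap(p+\rho P)$.
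\end{enumerate}
\end{lem}

\begin{proof}
The set $P_0$ is convex and symmetric, so the two cases are exhaustive. By Theorem \ref{edge} and Lemma \ref{super}, $\kappa(p)=1$ and $\Omega_1\ne\Omega$. By \eqref{ksup}, every $y\in\Omega\cap\bd\Omega_1$ has $\{\kappa(y),\kappa(p-y)\}=\{0,1\}$. Fix such a point with $\kappa(y)=1$.

a) Every $y'$ near $y$ with $\kappa(y')=1$ belongs to $\bd\Omega_1$, and hence to $p+P_0$. So near $y$, the boundary of $\{\kappa\le1\}$ lies in a hyperplane through $p$. This hyperplane supports $\{\kappa\le1\}$ and meets $\inte P$. Take $m$ to be its outer normal.

b) Both inequalities \eqref{sup} are equalities at $y$. Thus $g(\pm y)=g(\pm p)$, and \eqref{close} holds near $y$. Suppose $g(-p)>0$. Then
\[
g(y')+g(-(1-\rho)y')<1\qquad\text{for $y'$ near $y$}.
\]
Since $g(\rho y')=0$, Lemma \ref{compare} applies at $y'$ with $t=-(1-\rho)y'$, and gives $g(y')\le g(p)$. In the same way, $g(p)>0$ implies $g(-y')\le g(-p)$ near $y$.

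But $\kappa((1+\eps)y)>1$. So one of $g(\pm p)$ vanishes and the other is one. If $g(-p)=0$, we obtain $g(-(1+\eps)y)=0$ and hence $g((1+\eps)y)>1$. If $g(p)=0$, we obtain $g(-(1+\eps)y)>1$.

We prove the last claim in its mirror version, so let $g(p)=0$. Then \eqref{close} holds at $p/2$. For $t\in\rho P$, convexity gives $g(p/2+t)=0$, and $(t,0)\in\B$. Lemma \ref{compare} yields $g(p+t)=0$ if $p+t\in\inte P$. Lower semicontinuity extends this to the boundary.
\end{proof}

\section{Perfect norms and generating corners}\label{s4}

Let $\Gamma$ be a chamber for the set of all wall vectors. We run one argument twice, in the following settings.
\begin{enumerate}[(I)]
\item $M=\B$, and a nonempty set $X\subset\bd M$ is \emph{admissible} if $D(X)\le1$.
\item $M=\B_\Gamma$, and every nonempty set $X\subset\bd M$ is admissible.
\end{enumerate}
From now on $C(X)$ is generated by the cones $N(M,x)$, $x\in X$. In setting (II) we have $F(M,\nu)=F(\nu)+(\Gamma^\circ\cap\nu^\perp)$ for $\nu\in\Gamma$. The next three lemmas assume the following property.
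\begin{enumerate}
\item[(F)] Let $X$ be admissible, and let $Z$ be finite with $0\in Z$, $D(Z)\le1$ and $X+Z\subset M$. Then there is a compact set $K$ with $K+Z\subset\B$ that meets $F(u)$ for every $u\in C(X)$. In setting (I), also $D(K)\le1$.
\end{enumerate}
In setting (I), (F) holds by Lemma \ref{fit}. In setting (II), it will be deduced from the results for setting (I).

We also need an elementary observation. If all normals of $M$ at points near $c\in M$ are orthogonal to a subspace $L$, then
\begin{equation}\label{cyl}
M\text{ and }M+L\text{ coincide near }c.
\end{equation}
Otherwise, take a point of $(M+L)\setminus M$ near $c$ and consider its Euclidean projection onto $M$.

\begin{lem}\label{cylinder}
Let $\nu\ne0$ and $c\in\relint F(M,\nu)$, and let $L$ be the direction space of this face. Then all normals of $M$ at points near $c$ are orthogonal to $L$.
\end{lem}

\begin{proof}
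Suppose that $c_j\to c$ and that $u_j\in N(M,c_j)$ is not orthogonal to $L$. Choose a small finite set $T\subset L$ with $c+T\subset M$, such that $\conv T$ is a neighbourhood of $0$ in $L$. With $\eps_j=\|c_j-c\|$, the sets
\[
Z_j=\{0\}\cup\{t-\eps_j(c+t):t\in T\}
\]
satisfy $\{c,c_j\}+Z_j\subset M$ and $D(Z_j)\le1$ for large $j$.

Apply (F) at the normals $\nu+\delta u_j$ and let $\delta\downarrow0$. We obtain $r_j\in F(\nu)$ with $r_j+Z_j\subset\B$ which maximizes $\ip{u_j}\cdot$ on $F(\nu)$, and hence on $F(M,\nu)$. So $r_j$ lies on the relative boundary of $F(M,\nu)$. A limit point $r$ lies there too, but $r+T\subset F(M,\nu)$. This is impossible.
\end{proof}

The next lemma is the heart of the proof. It says that intersections of translates acquire long edges only along walls.

\begin{lem}\label{nolong}
Let $X\subset\bd M$ be finite, with $\inte(M\ominus X)\ne\emptyset$ and, in setting (I), $D(X)<1$. Let $u\in C(X)\cap\inte\Gamma$, and suppose that $F(u)$ is an edge parallel to the unit vector $v$. Then there is no $\lambda>1/2$ with $X\pm\lambda v\subset M$.
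\end{lem}

\begin{proof}
Suppose that there is such a $\lambda$. As $u\perp v$ and $u\in\inte\Gamma$, the vector $v$ is not a wall vector. We use the coordinates of Section \ref{s3}.

\emph{Step 1: general position.} Write $u=\sum\nu_i$ with $0\ne\nu_i\in N(M,c_i)$ and $c_i\in X$, and discard the other points of $X$. Move each $c_i$ slightly into $\relint F(M,\nu_i)$ and decrease $\lambda>1/2$, so that $c_i\pm\lambda v$ also lie in this relative interior.

The direction spaces $L_i$ of these faces intersect in $\R v$. Indeed, for $t\in\bigcap L_i$, property (F) with $Z=\{0,\eps t\}$ shows that $t$ is parallel to $F(u)$.

By Lemma \ref{cylinder} and \eqref{cyl}, applied at $c_i\pm\lambda v$, all boundary points $c$ near $c_i$ satisfy $c\pm\lambda v\in M$. Their normals therefore lie in $v^\perp$. Taken over all $i$ they span $v^\perp$, since by \eqref{cyl} a vector orthogonal to all of them lies in every $L_i$. Add finitely many such points and normals to our lists. We may then assume that the cone $W$ generated by the $\nu_i$ is full-dimensional in $v^\perp$.

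The hypotheses on $X$ are preserved by these small changes. Indeed, $\inte(M\ominus X)\ne\emptyset$ means that some vector has negative product with all nonzero normals at points of $X$, and this is an open condition.

By (F) with $Z=\{0,\pm v/2\}$, each $F(\nu)$, $\nu\in W$, contains a vertical unit segment. Support functions are differentiable almost everywhere. So by Fubini's theorem we may move $u$ slightly into $\relint W$ so that $u$ exposes a point $p$ of $P$, and almost every point of each segment $[u,\nu_i]$ exposes a point of $P$. Lemma \ref{border} applies to all these exposed points.

\emph{Step 2: case a) of Lemma \ref{border}.} Let $a\in M\ominus X$. This set contains $\pm\lambda v$. For small $\eps>0$ it therefore contains
\[
Z=\{0,(\eps\pi a,\tfrac12),(\eps\pi a,-\tfrac12)\},
\]
which has diameter one. By (F) at $u$ we get $\kappa(p+\eps\pi a)\le1$, so $\ip ma\le0$. Hence $m\in N(M\ominus X,0)=C(X)$. By (F), the face $F(m)$ then contains a vertical unit segment. This contradicts the choice of $m$.

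\emph{Step 3: preparing case b).} Replacing $v$ by $-v$ if necessary, we have
\[
F(u)=\{p\}\times[-1,0].
\]
Both $u$ and $-u_0$ are normals at $(p,-1)$, so $-u_0\in\Gamma$ by the definition of wall vectors. In either setting, all points of $M$ thus have height at least $-1$. Each $F(M,\nu_i)$ contains a vertical segment longer than one. So all these faces reach some common height $\eta\in(0,1)$.

Replace $\nu_i$ by the first point $\nu$ of $[u,\nu_i]$ for which $F(M,\nu)$ contains a point of height at least $\eta$. Such a first point exists, because $F(M,\nu)=F(\nu)$ on $[u,\nu_i)$ and these faces vary upper semicontinuously. The vector $u$ is still a positive combination of the new $\nu_i$.

Almost every $\nu\in[u,\nu_i)$ exposes a point $q$ of $P$ with $1-g(q)<\eta$. Lemma \ref{border} b) forces $g(-q)=0$. Let $q_i$ be a limit of such points as $\nu\to\nu_i$. Since $\rho$ does not depend on $q$,
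\begin{equation}\label{floor}
(y,-1)\in\B\qquad\text{for all $y\in P$ near $q_i$.}
\end{equation}

As $\{g\le1\}$ is a proper closed convex subset of $P$, some face $F(m)$ with $m\perp v$ has only negative heights. For small $\eps>0$, the vector $w=m+\eps u_0$ then satisfies
\begin{equation}\label{w}
\ip wv>0,\qquad \hgt x<0\quad\text{for all }x\in F(w).
\end{equation}

Let $\mathcal Z$ be the set of all $z\in\B$ for which there is an admissible family of points $x_i\in F(\nu_i)$ with $x_i+z\in\B$. This set is compact, and it contains $0$ by (F). Again by (F), it does not change if we only require $x_i\in F(M,\nu_i)$ and $x_i+z\in M$. Choose $z\in\mathcal Z$ maximizing $\ip wz$, with corresponding points $x_i\in F(\nu_i)$, $x_i+z\in\B$. We will show that $z+\eps v\in\mathcal Z$ for some $\eps>0$, which contradicts \eqref{w}.

\emph{Step 4: $\hgt z<1$.} Suppose $\hgt z=1$.

In setting (I), let $K$ be a completion of the set consisting of $0$, $-z$ and the $x_i$. Its heights lie in $[-1,0]$, and $-K\subset\mathcal Z$. By maximality, $-z\in F(K,-w)$. Thus $F(K,w)+z\subset F(w)$. These points have nonnegative height, contrary to \eqref{w}.

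In setting (II), we have $\mathcal Z=\B\cap\bigcap_i(M-F(M,\nu_i))$. These sets have a common interior point, by (F) applied to the vertices of a small $n$-simplex in $M\ominus X$ with vertex $0$. Hence $w=w_0+\sum_i w_i$ with $w_0\in N(z)$ and $w_i\in N(M,x_i+z)$.

Apply (F) with $Z=\{0,-z\}$ to those points $x_i+z$ that lie on $\bd M$. This gives $r\in F(\sum_i w_i)$ with $\|r-z\|\le1$. If $\sum_i w_i=0$, take $r=z$. By Lemma \ref{fit}, a completion of $\{0,r,z\}$ meets $F(w)$. All its points are within distance one of $z$, so they have nonnegative height. This again contradicts \eqref{w}.

\emph{Step 5: lifting the points $x_i$.} Apply (F) to the $x_i$ with $Z=\{0,z\}$, at the normals used to define the $q_i$, and pass to the limit. This allows us to assume $\pi x_i=q_i$. In setting (II), $x_i$ is then a limit of points of faces $F(\nu)$ with $\nu\in\inte\Gamma$.

We claim that there are points $x_i'\in F(\nu_i)$ with $\hgt x_i'>-1$ and $x_i'+z\in M$, such that the $x_i$ and $x_i'$ together are admissible. Let $K$ be a completion of $0$, $-z$ and all the $x_j$ in setting (I), and of $\{0,-z,x_i\}$ in setting (II). If $F(K,\nu_i)$ contains a point of height greater than $-1$, take it as $x_i'$.

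Otherwise $F(\nu_i)=F(K,\nu_i)-F(K,-\nu_i)$ has no point of positive height, because $K\subset\B$. Since $F(M,\nu_i)$ reaches height $\eta$, we must be in setting (II), and the cone $\Gamma^\circ\cap\nu_i^\perp$ contains a vector of positive height. This cone is generated by wall vectors, so it contains a wall vector $v'$ of positive height. For $\nu\in\inte\Gamma$ we have $\ip\nu{v'}<0$, so $F(\nu)+v'\subset\B$ by Lemma \ref{finite}. In the limit, $x_i'=x_i+v'\in F(\nu_i)$. Also $x_i'+z\in\B+\Gamma^\circ=M$. This proves the claim.

Move each $x_i$ slightly towards $x_i'$. By \eqref{floor}, we obtain an admissible family and some $\eps_0>0$ with
\begin{equation}\label{slack}
x_i\in F(\nu_i),\qquad x_i-\eps_0v\in F(\nu_i),\qquad x_i+z\in M .
\end{equation}

\emph{Step 6: conclusion.} Put $z'=\delta(z-v)$ with $\delta>0$ small. By \eqref{slack} and convexity, $x_i+z'\in M$. The set $Z=\{0,z,z'\}$ has diameter at most one, since $z-z'=(1-\delta)z+\delta v$. By (F) there is $b\in F(u)$ with $b+Z\subset\B$. Let $K$ be a completion of $\{b\}\cup(-Z)$.

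The face $F(K,-u)$ contains $0$. It lies on the line $\R v$, because $F(K,u)-F(K,-u)=F(u)$. Write $(p,-1)=c-c'$ with $c,c'\in K$. Then $c'\in F(K,-u)\cap F(K,u_0)$. Thus $c'=\sigma v$, where
\[
\sigma=h(K,u_0)\ge\hgt(-z')=\delta(1-\hgt z)>0 .
\]
For $0<\eps\le\min\{\sigma,\eps_0\}$, both $\eps v$ and $-z$ belong to $K$, so $z+\eps v\in\B$. The points $x_i-\eps v$ now show that $z+\eps v\in\mathcal Z$. This is the required contradiction.
\end{proof}

\begin{lem}\label{convex}
Let $S$ be finite, let $A=M\ominus S$ have interior points, and in setting (I) let $D(S)<1$. Then $\Delta=h-h(A,\cdot)$ is convex on $\inte\Gamma$.
\end{lem}

\begin{proof}
Let $0\ne u\in\inte\Gamma$ and $a\in F(A,u)$. Then $u\in C(X)$ for $X=(a+S)\cap\bd M$. So (F) gives the following.
\begin{enumerate}
\item[($*$)] If $Z\subset A-a$ is finite, $0\in Z$ and $D(Z)\le1$, then $b+Z\subset\B$ for some $b\in F(u)$.
\end{enumerate}

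By the theorem of Anderson and Klee \cite{AK}, the points at which the subdifferential of a convex function has dimension at least $j$ form a set of $\sigma$-finite $(n-j)$-dimensional Hausdorff measure. Apply this to $h+h(A,\cdot)$. On almost every segment in $\inte\Gamma$, the sets $F(u)+F(A,u)$ then have dimension at most one, and all but countably many are points. By continuity it suffices to prove convexity on such a segment. There the second derivative of $\Delta$ is a signed measure.

Near a point where $F(A,\cdot)$ is a singleton, let $u$ lie between $u_1$ and $u_2$. Choose $a\in F(A,u)$ and $a_j\in F(A,u_j)$. These three points are close together. So ($*$), with $Z=\{0,a_1-a,a_2-a\}$, gives
\[
\Delta(u_j)\ge\ip{u_j}{b-a},\qquad\Delta(u)=\ip u{b-a}.
\]
Thus $\Delta$ is locally convex there, and the negative part of its second derivative consists of atoms.

At such an atom, $F(A,u)$ is an edge, and $F(u)$ is a point or a shorter parallel edge. By ($*$), $F(A,u)$ must be longer than one, and $F(u)$ must have length at least one. Taking $a$ to be the midpoint of $F(A,u)$ contradicts Lemma \ref{nolong}.
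\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{suff}.

Assume (i). Let $Z$ be finite with $0\in Z$ and $D(Z)\le1$. Apply Lemma \ref{convex} in setting (I) to $\theta Z$ and let $\theta\uparrow1$. We find that the nonnegative function $h-h(\B\ominus Z,\cdot)$ is convex on $\Gamma$. Its zero set in $\Gamma$ is therefore a convex cone. By Lemma \ref{agree}, this cone contains $N(\B_\Gamma,x)$ whenever $x+Z\subset\B_\Gamma$.

Hence (F) holds in setting (II), with $K=\B\ominus Z$. Lemma \ref{convex} in setting (II) and Lemma \ref{criterion} now show that $\B_\Gamma$ is generating.
\end{proof}

\section{Completions and curved corners}\label{s5}

\begin{proof}[Proof of Theorem \ref{formula}]
We have $k(u)+k(-u)=h(u)$. Also $k\ge h(S,\cdot)$, since $S\subset E$ and $S-E\subset\B$. So only the convexity of $k$ needs proof. As $-E=\B\ominus S$, Theorem \ref{main} and Lemma \ref{agree} show that $k$ is convex on each chamber.

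Almost every segment crosses the walls one at a time, at points $u\in v^\perp$ where $F(u)$, $F(E,u)$ and $F(E,-u)$ are vertical segments or points. Let $\ell,\ell_+,\ell_-$ be their lengths. The jump of the derivative of $k$ at $u$ is a positive multiple of $\ell+\ell_+-\ell_-$.

Let $\omega$ be the length of the range of heights of $S$. Clearly $\ell_-\le2-\omega$. To bound $\ell_+$, take $a\in F(E,u)$ and a completion $K$ of $S\cup\{a\}$. Since $K\subset E$, we have $a\in F(K,u)$. For $c\in F(K,-u)$, the point $p=\pi(a-c)$ is therefore the point of $P$ exposed by $u$.

For each $x\in S$, the point $y=\pi(a-x)$ lies in $P\cap(p+P)$. As $v$ is a wall vector, $\Omega_1=\Omega$, and \eqref{sup} gives $g(\pm y)\le g(\pm p)$. So the chord of $x+\B$ through $a$ covers the heights $\hgt x+[-1+g(-p),1-g(p)]$. Intersecting over $x\in S$ yields $\ell_+\ge\ell-\omega$. Altogether,
\[
\ell+\ell_+-\ell_-\ge2\ell-2\ge0 .\qedhere
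\]
\end{proof}

Finally we use Theorem \ref{main} to construct perfect norms with curved, unbounded corners.

\begin{example}\label{ex}
Let $d=n-1\ge2$ and $Q=[-1,1]^d$, and let $|\cdot|$ be the Euclidean norm. Consider the cube with paraboloidal top and bottom
\[
\B=\Bigl\{(y,s):y\in Q,\ |s|\le1-\frac{|y|^2}{2d}\Bigr\}.
\]
We show that its norm is perfect, although $\B$ is neither generating nor a nontrivial direct sum.

The top has heights at least $1/2$ and the bottom has heights at most $-1/2$, so $v=(0,1)$ is a wall vector. The corresponding corners are $\pm M$, where
\[
M=\{(y,s):y\in Q,\ s\le1-|y|^2/(2d)\}.
\]
Let $S$ be finite, let $A=M\ominus S$ have interior points, and let $a\in F(A,u)$, where $\ip uv=1$. Denote the projections of the points of $a+S$ by $y^i$. Then
\[
u=\sum_i\bigl(\lambda_i(y^i/d,1)+(\nu^i,0)\bigr),
\]
where $\nu^i\in N(Q,y^i)$, $\lambda_i\ge0$, $\sum\lambda_i=1$, and $\lambda_i>0$ only for points on the paraboloid. Put $\bar y=\sum\lambda_iy^i$ and $\nu=\sum\nu^i$. The point $b$ of $F(M,u)$ lies over the point $y$ of $Q$ nearest to $\bar y+d\nu$.

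Every $(t,\sigma)\in A-a$ satisfies
\[
\bar y+t\in Q,\qquad \nu_jt_j\le0\ \text{ for all }j,\qquad \sigma\le-\frac{\ip{\bar y}t}{d}-\frac{|t|^2}{2d}.
\]
Each $y_j-\bar y_j$ vanishes or has the sign of $\nu_j$. Hence $y+t\in Q$ and $\ip yt\le\ip{\bar y}t$, so $b+A-a\subset M$. Thus $h-h(A,\cdot)$ has a supporting linear function at every $u$ in the open upper halfspace. By Lemma \ref{criterion} and Theorem \ref{main}, the norm is perfect.

On the other hand, $\B\cap(\B+(2-1/d)v)$ projects onto a Euclidean ball, which is not a summand of $Q$. So $\B$ is not generating. It is not a nontrivial direct sum either, because $v$ is a smooth extreme point.
\end{example}

\end{document}
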